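\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2cm,top=3cm,bottom=2.5cm,right=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{D}_{\Gamma}}
\newcommand{\E}{\mathfrak{E}_{\Gamma}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\IGam}{\mathrm{I}_{\Gamma}}
\newcommand{\IG}{\mathrm{I}_G}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
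\newtheorem*{question*}{Question}

\title{Groups of $\IG$-type beyond the spherical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A left-ordered group is of $\IG$-type if its partial order is isomorphic to that of the left-ordered group $G$. Dietzel described these groups by skew braces when $G$ is a spherical Artin-Tits group, and listed them when $G$ is also irreducible. We classify the groups of $\IGam$-type for \emph{every} Artin-Tits group $\Gamma$ of finite rank: they are the structure groups of the solutions of a finite system of conditions that generalizes the set-theoretic Yang-Baxter equation. We also find exactly the Coxeter matrices for which the description by skew braces remains true. Finally, we treat the underlying question of Dehornoy et al.\ for an arbitrary Garside group $G$. There are only finitely many groups of $\IG$-type, but no algorithm decides, given Garside groups $G$ and $H$, whether $H$ is one of them.
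\end{abstract}

\maketitle

\section*{Introduction}

This article is about a problem from \emph{Foundations of Garside Theory} \cite[Question 38]{FG}, which can be phrased as follows.

\begin{question*}
Given a Garside group $G$, which Garside groups have the same directed Cayley graph as $G$, the generators being the atoms?
\end{question*}

These groups are said to be of \emph{$\IG$-type}. The model case is $G=\Z^n$. By work of Gateva-Ivanova and Van den Bergh \cite{GV}, Jespers and Okni\'nski \cite{JO} and Chouraqui \cite{Ch}, the answer there consists of the structure groups of the involutive non-degenerate solutions of the Yang-Baxter equation on $n$ points.

Dietzel \cite{Di} extended the notion to groups with a left-invariant partial order, and called a group together with a base-point preserving order-isomorphism onto $G$ an \emph{$\IG$-formation}. For a spherical Artin-Tits group $\Gamma$, he proved that every order-automorphism is a product of a left translation and a diagram automorphism. He deduced that $\IGam$-formations correspond to certain skew braces, and listed them for irreducible $\Gamma$ \cite[Theorems 3.2, 3.3, 3.7]{Di}. His proof uses that $\Gamma$ is a lattice, which is false outside spherical type. We remove both sphericity and irreducibility, and then turn to general Garside groups.

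In Section~\ref{sec:aut}, we describe the order-automorphisms of an arbitrary Artin-Tits group $\Gamma$ and determine the exact range of the skew brace description (Theorem~\ref{thm:dichotomy}). It holds if and only if the Coxeter matrix is \emph{inflexible}, an explicit condition satisfied by all matrices without an entry $\infty$. In every other case there are $2^{\aleph_0}$ formations, and only finitely many are skew braces. In the inflexible case we parametrize the formations by the solutions of an equation, which for $\Z^n$ is the Yang-Baxter equation (Theorem~\ref{thm:equation}).

In Section~\ref{sec:AT}, we prove the main result (Theorem~\ref{thm:main}): \emph{for every Artin-Tits group $\Gamma$ of finite rank, the groups of $\IGam$-type are exactly the structure groups of the $\Gamma$-solutions.} A $\Gamma$-solution is a map between two finite sets, subject to one finite condition for each spherical set of generators. A complete list without repetitions can therefore be computed from the Coxeter matrix. For flexible matrices the proof uses the $K(\pi,1)$ conjecture, which was proved in the recent preprint \cite{OAI}. No other theorem of this article depends on that preprint.

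In Section~\ref{sec:garside}, we show that for any Garside group $G$ there are only finitely many groups of $\IG$-type, all of them Garside (Theorem~\ref{thm:finite}). However, \emph{it is undecidable, given Garside groups $G$ and $H$, whether $H$ is of $\IG$-type} (Theorem~\ref{thm:undecidable}). So the question above has no effective answer in general.

The condition on stars in the definition of flexibility comes from the work of Haglund and Paulin on Coxeter groups \cite{HP}; see also \cite{Wh}. It is known to govern rigidity for classes of large-type Artin-Tits groups \cite{HH,HOV}. The closest relatives of our main theorem are the local-to-global results of Haglund \cite{Ha} and Lazarovich \cite{La}, which rely on non-positive curvature. We use a homological argument in its place.

\section{Preliminaries}

\subsection{Left-ordered groups}

A \emph{left-ordered group} is a group $G$ with a partial order invariant under the group $L_G$ of left translations $l_g$. We put $G^+=\{g: g\geq e\}$, write $x\prec y$ if $y$ covers $x$, and call the elements covering $e$ \emph{atoms}. We write $\Aut(G,\leq)$ for the automorphism group of the ordered set $G$.

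An \emph{$\IG$-formation} $(H,\iota)$ is a left-ordered group $H$ with an order-isomorphism $\iota:H\to G$ such that $\iota(e)=e$. We then say that $H$ is of \emph{$\IG$-type}. Two formations are \emph{equivalent} if they differ by an isomorphism of left-ordered groups. Equivalence classes correspond to the regular subgroups $\iota L_H\iota^{-1}$ of $\Aut(G,\leq)$ \cite[Proposition 2.9]{Di}. We speak of a \emph{skew brace formation} if this subgroup lies in the holomorph $\Hol(G)=L_G\rtimes\Aut(G)$. By \cite[Theorem 4.2]{GuV}, this says that the product of $G$ and the product transported from $H$ form a skew brace.

A \emph{Garside group} is a left-ordered group $G$ that is a lattice, in which the chains in each interval have bounded length, and which has a \emph{Garside element} $\Delta\in G^+$. This is an element whose left and right divisors in $G^+$ coincide, are finite in number, and generate $G^+$. Inversion shows that right divisibility is then a lattice order too, so this is the usual notion. We use the following standard facts \cite{DP,FG}. Conjugation by $\Delta$ preserves $G^+$, and intervals are finite. Both $G$ and $G^+$ are presented by the partial multiplication table of the divisors of $\Delta$, and the word problem can be solved from this table. In algorithmic statements, a Garside group is given by this table.

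\subsection{Artin-Tits groups}

Fix a finite set $S$ and a Coxeter matrix, with entries $m_{st}\in\{2,3,\dots,\infty\}$ for $s\neq t$. The Artin-Tits group $\Gamma$ is generated by $S$, with relations $sts\cdots=tst\cdots$ of length $m_{st}$ whenever $m_{st}<\infty$. We order $\Gamma$ so that $\Gamma^+$ is the submonoid generated by $S$. The relations are homogeneous, so the covers are the pairs $g\prec gs$ with $s\in S$.

Let $W$ be the Coxeter group, with length $|w|$, and let $\D$ be the group of permutations of $S$ that preserve the matrix, viewed also as automorphisms of $\Gamma$. Put
\[
\Lk(s)=\{t\neq s: m_{st}<\infty\},\qquad \St(s)=\Lk(s)\cup\{s\},\qquad T^{\pm}=T\sqcup T^{-1}\quad(T\subseteq S).
\]
A subset $T$ is \emph{complete} if all its entries are finite, and \emph{spherical} if $W_T=\gen{T}\leq W$ is finite. A \emph{standard coset} of \emph{type} $T$ is a left coset of $\Gamma_T=\gen{T}\leq\Gamma$. We need three known facts.

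\begin{itemize}
\item[(A1)] Distinct $s,t\in S$ have an upper bound if and only if $m_{st}<\infty$. In that case the two sides of their relation are the only maximal chains from $e$ to $s\vee t$. The dual statement holds for $s^{-1},t^{-1}$. This follows from \cite{BS}, since the Artin-Tits monoid embeds in $\Gamma$ \cite{Pa}.
\item[(A2)] $\Gamma_T$ is the Artin-Tits group on $T$, and $\Gamma_T\cap\Gamma_U=\Gamma_{T\cap U}$ (van der Lek; see \cite[Theorem 2.5]{GP}).
\item[(A3)] Finitely many standard cosets that intersect pairwise have a common element \cite[Section 4]{GP}.
\end{itemize}

\subsection{The Salvetti complex}

Let $\Sigma$ be the universal cover of the Salvetti complex \cite{Sa}. It has a cell $(g,J)$ of \emph{type} $J$ for each $g\in\Gamma$ and each spherical $J$. The vertices of this cell are the elements $g\tilde w$, where $w\in W_J$ and $\tilde w\in\Gamma^+$ is the lift of a reduced word. We identify them with $W_J$. The faces of type $I\subseteq J$ are the cells $(g\tilde w,I)$, where $w$ runs through the set $W_J^I$ of shortest representatives of the cosets $wW_I$. The $2$-skeleton is the Cayley complex, and its $2$-cells are called \emph{polygons}. Put
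\begin{equation}\label{eq:d}
d_{J,I}(g,J)=\sum_{w\in W_J^I}(-1)^{|w|}(g\tilde w,I).
\end{equation}
These maps compose transitively. The cellular boundary of $(g,J)$ is the alternating sum of the $d_{J,J\setminus\{s\}}(g,J)$ over $s\in J$ \cite{Sa,DS}.

We identify a standard coset of type $T$ with the subcomplex of cells $(g,J)$ with $g$ in the coset and $J\subseteq T$. A \emph{bouquet} is a finite union of standard cosets, its \emph{members}, that have a common element. By (A2) and (A3), the intersection of a bouquet with a standard coset is empty or a bouquet.

\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{thm:kpi1}
For every Coxeter matrix on a finite set, $\Sigma$ is contractible.
\end{thm}

We apply this only to the groups $\Gamma_T$ with $T$ complete. If all complete subsets are spherical, Deligne's theorem \cite{De} is enough.

\section{Order automorphisms of Artin-Tits groups}\label{sec:aut}

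Call $s\in S$ \emph{right-angled} if $m_{st}=2$ for all $t\in\Lk(s)$. Call $s$ and $t$ \emph{twins}, written $s\approx t$, if $s=t$ or if both are right-angled and $\Lk(s)=\Lk(t)$. This is a $\D$-invariant equivalence relation. Distinct twins satisfy $m_{st}=\infty$, and their transposition lies in $\D$.

\begin{defn}
A \emph{frame} is a permutation of $S^{\pm}$ of the form $s\mapsto\delta(s)$, $s^{-1}\mapsto\delta'(s)^{-1}$, where $\delta,\delta'\in\D$ and $\delta(s)\approx\delta'(s)$ for all $s\in S$. The frames form a finite group $\E\supseteq\D$. A \emph{twist} is a map $\tau:S\to\E$, $x\mapsto\tau_x$.

A \emph{development} of $\tau$ on a subcomplex of $\Sigma$ assigns a frame $\varphi_g$ to each vertex $g$, in such a way that each edge $(g,gs)$ of the subcomplex satisfies
\begin{equation}\label{eq:dev}
\tau_x\varphi_{gs}=\varphi_g\ \text{ on }\Lk(s)^{\pm},\qquad \tau_x\varphi_{gs}(s^{-1})=x^{-1},\qquad\text{where }x=\varphi_g(s).
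\end{equation}
We call $x$ the \emph{label} of the edge.
\end{defn}

A frame $\varphi$ maps $\Lk(s)^\pm$ onto $\Lk(\varphi(s))^{\pm}$. If $s$ has no twin but itself, then $\varphi(s^{-1})=\varphi(s)^{-1}$.

We call $\tau$ \emph{non-degenerate} if $x\mapsto\tau_x^{-1}(x^{-1})$ is a bijection $S\to S^{-1}$. In that case the label of an edge $(g,gs)$ is determined by $\varphi_{gs}(s^{-1})$. A twist with a development on $\Sigma$ is non-degenerate, as one sees from the edges ending at $e$.

For distinct $x,y\in S$ with $m=m_{xy}<\infty$, define the word $u_\tau(x,y)=x_1\cdots x_m$ by
\[
(x_1,y_1)=(x,y),\qquad (x_{k+1},y_{k+1})=\bigl(\tau_{x_k}^{-1}(y_k),\ \tau_{x_k}^{-1}(x_k)\bigr).
\]
In any development on a polygon $(g,\{s,t\})$, the labels along the side $sts\cdots$ spell $u_\tau(\varphi_g(s),\varphi_g(t))$. This follows from \eqref{eq:dev}: the entries $y_2,y_3,\dots$ matter only for $m\geq3$, and then $s$ and $t$ have no other twins.

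\begin{defn}
The \emph{structure group} $H_\tau$ has generators $a_x$ ($x\in S$) and relations $u_\tau(x,y)=u_\tau(y,x)$, read in the $a_x$, for all $x\neq y$ with $m_{xy}<\infty$. It is left-ordered by the submonoid generated by the $a_x$.
\end{defn}

For the \emph{trivial} twist $\tau_x=\id$ we get $H_\tau=\Gamma$.

\begin{pro}\label{pro:dev_to_formation}
A development of $\tau$ on $\Sigma$ turns the $1$-skeleton of $\Sigma$, with its labels, into the Cayley graph of $H_\tau$. In particular, it defines an $\IGam$-formation $(H_\tau,\iota)$.
\end{pro}

\begin{proof}
Each label occurs exactly once on the edges leaving a vertex and, by non-degeneracy, exactly once on the edges entering it. So the free group on the $a_x$ acts transitively on $\Gamma$ from the right. Every relation of $H_\tau$ is read on a polygon starting at any given vertex, so the action factors through $H_\tau$. Every polygon reads a relation and $\Sigma$ is simply connected, so $H_\tau$ acts freely. Both orders are given by directed paths.
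\end{proof}

For $f\in\Aut(\Gamma,\leq)$ and $g\in\Gamma$, define a permutation $df_g$ of $S^\pm$ by $f(gs)=f(g)\,df_g(s)$. Note the chain rule $d(ff')_g=df_{f'(g)}\,df'_g$.

\begin{pro}\label{pro:aut}
For every $f\in\Aut(\Gamma,\leq)$, the family $df$ is a development of the trivial twist on $\Sigma$. Every such development arises from exactly one $f$ with $f(e)=e$.
\end{pro}

\begin{proof}
By (A1), $df_g$ preserves the Coxeter matrix on $S$ and on $S^{-1}$. Let $s\in S$ and $x=df_g(s)$. Clearly $df_{gs}(s^{-1})=x^{-1}$. For $t\in\Lk(s)$, the chain $g\prec gs\prec gst\prec\cdots$ ending at $gs\vee gt$ is mapped to a chain of the same form. Hence $df_{gs}(t)=df_g(t)$. Dually, $df_{gs}(t^{-1})=df_g(t^{-1})$.

If $m_{st}\geq3$ for some $t\in\Lk(s)$, the third step of the chain gives $df_{gst}(s)=x$. Also $df_{gst}(s)=df_{gs}(s)$ by the rule just proved, so $df_{gs}(s)=x$. If instead $s$ is right-angled, then $x$ and $df_{gs}(s)$ are right-angled and have the same link. In both cases $df_{gs}(s)\approx x$. As $g$ and $s$ are arbitrary, all $df_g$ are frames, and \eqref{eq:dev} holds. The converse is Proposition~\ref{pro:dev_to_formation}, with $f=\iota^{-1}$.
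\end{proof}

\begin{pro}\label{pro:formation_to_dev}
Every $\IGam$-formation $(H,\iota)$ is equivalent to the formation defined by some twist $\tau$ and some development $\varphi$ of $\tau$ on $\Sigma$ with $\varphi_e=\id$.
\end{pro}

\begin{proof}
For $g\in\Gamma$, let $f^g$ be the element of $\iota L_H\iota^{-1}$ that maps $g$ to $e$. Put $\varphi_g=d(f^g)_g$ and $\tau_x=\varphi_x^{-1}$. If $x=\varphi_g(s)$, then $f^g(gs)=x$, so $f^{gs}=f^xf^g$. The chain rule gives $\tau_x\varphi_{gs}=d(f^g)_{gs}$, and \eqref{eq:dev} follows from Proposition~\ref{pro:aut}. Moreover $\iota^{-1}(gs)=\iota^{-1}(g)\iota^{-1}(x)$. So the labelled graph is the Cayley graph both of $H$ and of $H_\tau$.
\end{proof}

\begin{defn}
The Coxeter matrix is \emph{flexible} if there are two distinct twins, or if some $\delta\neq\id$ in $\D$ fixes some $\St(s)$ pointwise. Otherwise it is \emph{inflexible}.
\end{defn}

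\begin{lem}\label{lem:flips}
If the matrix is flexible, then $2^{\aleph_0}$ order-automorphisms fix $e$. For every matrix, each frame equals $df_e$ for some order-automorphism $f$ fixing $e$.
\end{lem}

\begin{proof}
We exhibit developments of the trivial twist. Suppose $\delta\neq\id$ fixes $\St(s)$ pointwise. Put $\varphi_g=\delta^{\xi(g)}$, where $\xi:\Gamma\to\{0,1\}$ is constant on the cosets $g\Gamma_{S\setminus\{s\}}$. There are infinitely many such cosets by (A2). Along an $s$-edge both frames fix $\St(s)^\pm$, and along any other edge they are equal. So \eqref{eq:dev} holds.

Suppose $u\neq u'$ are twins. Let $\chi:\Gamma\to\Z$ send $u,u'$ to $1$ and the other generators to $0$. Let $\theta_+=(u\ u')$ and $\theta_-=(u^{-1}\ u'^{-1})$. For any $\xi:\Z\to\{0,1\}$, the frames
\[
\varphi_g=\theta_+^{\xi(\chi(g))}\,\theta_-^{\xi(\chi(g)-1)}
\]
satisfy \eqref{eq:dev}. This proves the first claim. For a suitable $\xi$ we get $\varphi_e=\theta_+$. These transpositions and $\D$ generate $\E$, which proves the second claim.
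\end{proof}

\begin{thm}\label{thm:dichotomy}
For an Artin-Tits group $\Gamma$ of finite rank, the following are equivalent:
\begin{enumerate}
\item The Coxeter matrix is inflexible.
\item $\Aut(\Gamma,\leq)=L_\Gamma\rtimes\D$.
\item Every $\IGam$-formation is a skew brace formation.
\item There are finitely many $\IGam$-formations up to equivalence.
\end{enumerate}
If they fail, there are $2^{\aleph_0}$ equivalence classes, of which finitely many are skew brace formations.
\end{thm}

\begin{proof}
Assume (1). Then $\E=\D$, and an element of $\D$ is determined by its values on any star. So \eqref{eq:dev} becomes
\begin{equation}\label{eq:det}
\varphi_{gs}=\tau_{\varphi_g(s)}^{-1}\,\varphi_g .
\end{equation}
For the trivial twist this says that $\varphi$ is constant, and (2) follows from Proposition~\ref{pro:aut}. Clearly (2) implies (3).

For any matrix, $\Hol(\Gamma)\cap\Aut(\Gamma,\leq)=L_\Gamma\rtimes\D$. A regular subgroup of this group is generated by its elements that map $e$ into $S$, so there are finitely many such subgroups. Thus (3) implies (4).

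Finally, each order-automorphism $f$ fixing $e$ gives a formation $(\Gamma,f)$. Two of these, $(\Gamma,f)$ and $(\Gamma,f')$, are equivalent only if $f^{-1}f'\in\D$. By Lemma~\ref{lem:flips}, a flexible matrix therefore has $2^{\aleph_0}$ classes.
\end{proof}

\begin{thm}\label{thm:equation}
Let the matrix be inflexible. The equivalence classes of $\IGam$-formations correspond bijectively to the non-degenerate maps $\tau:S\to\D$ such that, for all $x\neq y$ with $m=m_{xy}<\infty$,
\begin{equation}\label{eq:YB}
\tau_{x_1}\cdots\tau_{x_m}=\tau_{x'_1}\cdots\tau_{x'_m},\qquad\text{where } u_\tau(x,y)=x_1\cdots x_m,\quad u_\tau(y,x)=x_1'\cdots x_m'.
\end{equation}
The group belonging to $\tau$ is $H_\tau$. If $\Gamma$ is spherical, \eqref{eq:YB} implies non-degeneracy.
\end{thm}

\begin{proof}
For $\varphi\in\D$ put $\varphi\cdot s=\tau_{\varphi(s)}^{-1}\varphi$. Equation \eqref{eq:YB} says that this defines an action of the Artin-Tits monoid on $\D$. The preimages of $\psi$ under $s$ are the elements $\tau_x\psi$ with $\tau_x^{-1}(x)=\psi(s)$. So non-degeneracy says that the generators act bijectively. By \eqref{eq:det}, the two conditions together hold if and only if $\tau$ has a development on $\Sigma$ with $\varphi_e=\id$, namely $\varphi_g=\id\cdot g$.

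This development is unique. It is determined by its labels, hence by the class of its formation, and it determines $\tau$ through $\tau_x=\varphi_x^{-1}$. The bijection now follows from Propositions~\ref{pro:dev_to_formation} and~\ref{pro:formation_to_dev}.

The monoid action satisfies $(\varphi\delta)\cdot g=(\varphi\cdot\delta(g))\delta$ for $\delta\in\D$. In spherical type, $\Delta=\bigvee S$ is fixed by $\D$, so $\delta\cdot\Delta=(\id\cdot\Delta)\delta$. Hence $\Delta$ acts bijectively on the finite set $\D$, and so does each of its left divisors $s$.
\end{proof}

\begin{rem}
For $\Gamma=\Z^n$, equation \eqref{eq:YB} is the involutive Yang-Baxter equation $\tau_x\tau_{\tau_x^{-1}(y)}=\tau_y\tau_{\tau_y^{-1}(x)}$, and the last assertion is Rump's non-degeneracy theorem \cite{Ru}.

In the list \cite[Theorem 3.7]{Di}, $\tau$ always extends to a homomorphism $\Gamma\to\D$. This fails already in type $\tilde A_{n-1}$ with $n\geq3$. Let $S=\Z/n\Z$ and $\rho(x)=x+1$. Put $\tau_0=\rho^{-1}$, $\tau_1=\rho$, and $\tau_x=\id$ otherwise. Then $s$ acts on the rotations by exchanging $\rho^{-s}$ and $\rho^{1-s}$. This is an action of $\Gamma$, so $\tau$ defines a formation. But $\tau_0$ and $\tau_1$ are distinct commuting elements, so they violate the braid relation.
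\end{rem}

\section{Groups of \texorpdfstring{$\IGam$}{I-Gamma}-type for arbitrary Artin-Tits groups}\label{sec:AT}

For a flexible matrix, a development is not determined by one frame, and infinitely many choices must be made consistently. We show that the only obstructions lie in single cells.

\begin{defn}
A twist $\tau$ is a \emph{$\Gamma$-solution} if, for each spherical $J\subseteq S$, every frame placed at any vertex of the cell $(e,J)$ extends to a development of $\tau$ on this cell.
\end{defn}

This is a finite condition, and by translation it holds on all cells. A $\Gamma$-solution is non-degenerate: place the identity frame at the end of each edge $(e,s)$.

\begin{pro}\label{pro:necessary}
A twist that has a development $\varphi$ on $\Sigma$ is a $\Gamma$-solution.
\end{pro}

\begin{proof}
For $f\in\Aut(\Gamma,\leq)$, the family $g\mapsto\varphi_{f(g)}\,df_g$ is again a development, by \eqref{eq:dev} and Proposition~\ref{pro:aut}. By Lemma~\ref{lem:flips}, we can choose $f$ to give any prescribed frame at any prescribed vertex.
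\end{proof}

The converse needs three lemmas. In all three, $T\subseteq S$ is complete and all cells lie in $\Gamma_T$. For a function $x$ from the vertices of $C=(g,J)$ to an abelian group, put
\[
\gen{x,C}=\sum_{w\in W_J}(-1)^{|w|}x(g\tilde w).
\]

\begin{lem}\label{lem:linear}
Let $Y\subseteq\Gamma_T$ be a bouquet, $A$ a vector space over $\mathbb F_p$, and $\F$ a family of subsets of $T$ that is closed under taking subsets. For each cell $C$ let $y_C$ be an $A$-valued function on its vertices, with $y_C=0$ if $C\subseteq Y$. Suppose $\gen{y_C,C'}=\gen{y_{C'},C'}$ for each face $C'$ of $C$ whose type is not in $\F$. Then some $x:\Gamma_T\to A$ vanishes on $Y$ and satisfies $\gen{x,C}=\gen{y_C,C}$ for every cell $C$ whose type is not in $\F$.
\end{lem}

\begin{proof}
Let $F_J$ be the $\mathbb F_p$-vector space on the cells of type $J$, modulo those in $Y$. It is zero if $J$ is not spherical. Formula \eqref{eq:d} defines maps $d_{J,I}:F_J\to F_I$. For disjoint $J,U\subseteq T$, let $\CC(J,U)$ be the complex with
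\[
\CC_n(J,U)=\bigoplus_{V\subseteq U,\ |V|=n}F_{J\cup V},
\]
whose differential is the alternating sum of these maps. We claim that $H_n(\CC(J,U))=0$ for $n\geq1$.

The complex $\CC(\emptyset,U)$ is the direct sum of the cellular chain complexes of the pairs $(R,R\cap Y)$, where $R$ runs through the standard cosets of type $U$. By Theorem~\ref{thm:kpi1}, these cosets are contractible. So is every bouquet in $\Gamma_T$, because all intersections of its members are standard cosets. Since $R\cap Y$ is empty or a bouquet, the claim holds for $J=\emptyset$. For $s\notin J\cup U$, the complex $\CC(J,U\cup\{s\})$ is the mapping cone of $\CC(J\cup\{s\},U)\to\CC(J,U)$. The exact sequence
\[
H_{n+1}(\CC(J,U\cup\{s\}))\to H_n(\CC(J\cup\{s\},U))\to H_n(\CC(J,U))
\]
proves the claim by induction on $|J|$.

We now construct linear maps $v_J:F_J\to A$ with $v_Id_{J,I}=v_J$ for all $I\subseteq J$. For $J\notin\F$ put $v_J(C)=\gen{y_C,C}$. These maps are compatible by hypothesis. For $J\in\F$ proceed by decreasing $|J|$. The maps $v_{J\cup\{s\}}$ define a linear map on $\CC_1(J,T\setminus J)$ that kills the boundaries. By the claim it kills the cycles, so it factors through the image of $\CC_1(J,T\setminus J)$ in $F_J$. Let $v_J$ be any linear extension to $F_J$. Then $x=v_\emptyset$ has the required properties.
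\end{proof}

The next lemma is a non-abelian version. When the cells are cubes, the groups $P(C)$ in its proof are close to the cube groups of Host and Kra \cite{HK}.

\begin{lem}\label{lem:group}
Let $K$ be a finite group with normal subgroups $K_s$ $(s\in T)$, and let $c(g,s)\in K$ be given for each edge $(g,gs)$ of $\Gamma_T$. Call a $K$-valued function $k$ on the vertices of a subcomplex \emph{admissible} if $k_g^{-1}c(g,s)k_{gs}\in K_s$ for all its edges. If every cell carries an admissible function, then every admissible function on a bouquet $Y\subseteq\Gamma_T$ extends to one on $\Gamma_T$.
\end{lem}

\begin{proof}
Let $K=N_0\supset\cdots\supset N_r=1$ be a chief series. By induction on $i$, we find an extension $k:\Gamma_T\to K$ that is congruent modulo $N_i$, on each cell, to an admissible function on that cell. For $i=0$ any extension will do, and the case $i=r$ is the lemma.

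Suppose $k$ has been found for $i$. Replacing $c(g,s)$ by $k_g^{-1}c(g,s)k_{gs}$, we may assume $k=1$. Each cell $C$ then has an admissible function $y_C$ with values in $N_i$, and we take $y_C=1$ for $C\subseteq Y$. The admissible $N_i$-valued functions on $C$ form the coset $y_CP(C)$, where $P(C)$ is the group of $N_i$-valued functions $a$ with $a_g^{-1}a_{gs}\in K_s$ on all edges of $C$. Let a bar denote the image in $A=N_i/N_{i+1}$. It suffices to find $x:\Gamma_T\to A$, trivial on $Y$, with
\begin{equation}\label{eq:goal}
x|_C\in\bar y_C\,\overline{P(C)}\qquad\text{for all cells }C.
\end{equation}

For $I\subseteq T$ put $M_I=N_i\cap\bigcap_{s\in I}K_s$. This subgroup is normal in $K$, so $\overline{M_I}$ is $A$ or trivial. Let $\F$ be the family of those $I$ with $\overline{M_I}=A$. It contains $\emptyset$ and is closed under taking subsets.

Let $C$ have type $J$, and let $I\subseteq J$. An \emph{$I$-flip} is a function that equals a fixed element of $M_I$ on one coset $wW_{J\setminus I}$ and equals $1$ elsewhere. Flips belong to $P(C)$, and they generate it. To see this, list $W_J$ by increasing length, and let $w$ be the first vertex at which $a\in P(C)$ is non-trivial. Let $I=\{s\in J:|ws|<|w|\}$. Then $a_w\in M_I$, and $w$ is the shortest element of $wW_{J\setminus I}$. Multiplying by an $I$-flip therefore makes $a$ trivial up to and including $w$.

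\emph{Case 1: $A$ is elementary abelian.} We claim that $\overline{P(C)}$ consists of the functions $x$ with $\gen{x,C'}=0$ for all faces $C'$ whose type is not in $\F$. An $I$-flip has trivial image unless $I\in\F$. If $I\in\F$, the type of such a face contains some $s\notin I$. The flip is invariant under $w\mapsto ws$, so its alternating sum over the face vanishes. Conversely, let $x$ satisfy the condition, let $w$ be the first vertex with $x_w\neq0$, and define $I$ as above. The face $C'=wW_I$ has longest element $w$, so $\gen{x,C'}=\pm x_w\neq0$. Hence $I\in\F$, and we can subtract the image of an $I$-flip and continue. This proves the claim.

For each face $C'$ of $C$ we have $y_C|_{C'}\in y_{C'}P(C')$. By the claim, the functions $\bar y_C$ satisfy the hypothesis of Lemma~\ref{lem:linear}, and the function $x$ given by that lemma satisfies \eqref{eq:goal}.

\emph{Case 2: $A$ is perfect.} Since $[M_I,M_{I'}]\subseteq M_{I\cup I'}$, the family $\F$ is closed under unions. So it consists of all subsets of some $I_0$. Put $U=T\setminus I_0$. Then $\overline{P(C)}$ consists of the functions that are constant along the edges with type in $U$. One inclusion holds because $\overline{M_{\{s\}}}$ is trivial for $s\in U$, and the other is given by the $(J\cap I_0)$-flips.

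For $s\in U$, the element $\gamma(g,s)=\bar y_C(g)\bar y_C(gs)^{-1}$ is therefore the same for all cells $C$ containing the edge $(g,gs)$. The products of these elements along the two sides of a polygon agree. Each standard coset $R$ of type $U$ is simply connected, so it carries a function $x$ with $x_gx_{gs}^{-1}=\gamma(g,s)$. As $R\cap Y$ is empty or connected, and $\gamma=1$ there, we can normalize $x$ to be $1$ on $R\cap Y$. The resulting function on $\Gamma_T$ satisfies \eqref{eq:goal}.
\end{proof}

A \emph{$T$-frame} is the restriction of a frame to $T^\pm$. A \emph{$T$-development} is a family of $T$-frames that satisfies \eqref{eq:dev} with $\Lk(s)$ replaced by $T\setminus\{s\}$. Distinct twins never both lie in $T$. So a $T$-frame remains one if its value at a single letter is replaced by a twin of that value, where $x^{-1}$ and $y^{-1}$ count as twins when $x\approx y$.

\begin{lem}\label{lem:skeleton}
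Let $\tau$ be a $\Gamma$-solution and $U\subseteq T$. Every $T$-development on the bouquet $\{e\}\cup\bigcup_{s\in U}\gen{s}$ extends uniquely to $\Gamma_U$. A $T$-development on a cell $(g,J)$ is determined by its values at $g$ and at the vertices $gs$ with $s\in J$.
\end{lem}

\begin{proof}
Consider an edge $(g,gs)$. A $T$-frame $\sigma_g$ can always be continued to $\sigma_{gs}$. The continuation is unique except for its value at $s$, which is free within one twin class. By non-degeneracy the same holds backwards, with $s^{-1}$ as the exceptional letter.

If no element of $U$ has another twin, each $s\in U$ thus permutes the $T$-frames. These permutations satisfy the relations of $\Gamma_U$, because polygons can be developed from any frame. This proves the lemma for such $U$.

Otherwise, let $u\in U$ have another twin, and put $U'=U\setminus\{u\}$, so that $\Gamma_U=\Gamma_{U'}\times\gen{u}$. By induction we have a unique extension to $\Gamma_{U'}$. It suffices to extend $\sigma$ uniquely from a layer $R=u^j\Gamma_{U'}$ to the layers $Ru^{\pm1}$, with the values at $u^{j\pm1}$ prescribed.

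For $g\in R$, the edge $(g,gu)$ determines $\sigma_{gu}$ except at $u$. Let $s\in U'$, and develop the square $(g,\{s,u\})$ from a frame extending $\sigma_g$. This development agrees with $\sigma_{gs}$ except possibly at $s$. Hence it agrees with $\sigma_{gu}$ off $\{u\}$ and with $\sigma_{gsu}$ off $\{s,u\}$. So the edge $(gu,gsu)$ satisfies \eqref{eq:dev} at all letters but $u$. If $x$ is its label, the remaining condition is
\[
\sigma_{gsu}(u)=\tau_x^{-1}\sigma_{gu}(u).
\]
This rule transports the prescribed value $\sigma_{u^{j+1}}(u)$ along paths in $Ru$. It stays in the allowed twin class, because the values at $u^{-1}$ obey the same rule. The two sides of a polygon in $Ru$ give the same result: develop the polygon from a frame with the given values at its initial vertex, and note that the labels agree with those of $\sigma$. As $Ru$ is simply connected, the transport is well defined. This gives existence and uniqueness on $Ru$.

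The layer $Ru^{-1}$ is treated in the same way, with $u^{-1}$ in place of $u$ and the square $(gu^{-1},\{s,u\})$ developed from its vertex $g$. Uniqueness on a cell follows by the same induction, since $(g,J)$ is the product of $(g,J\setminus\{u\})$ with an edge when $u\in J$ is right-angled.
\end{proof}

\begin{pro}\label{pro:extension}
Let $\tau$ be a $\Gamma$-solution and $V\subseteq S$. Every development $\varphi$ of $\tau$ on a bouquet $Y\subseteq\Gamma_V$ extends to $\Gamma_V$.
\end{pro}

\begin{proof}
After a translation, the members of $Y$ are subgroups $\Gamma_U$. We use induction on $|V|$.

\emph{Suppose $V=T$ is complete.} Edges can be developed in both directions, so we may assume that $Y$ contains all lines $\gen{s}$ with $s\in T$. By Lemma~\ref{lem:skeleton}, there is a $T$-development $\sigma$ on $\Gamma_T$ that agrees with $\varphi$ on these lines, and hence on $Y$.

Every cell $(g,J)$ carries a development that restricts to $\sigma$. Indeed, start with a development $\psi$ such that $\psi_g$ extends $\sigma_g$. For $u\in J$, the frame $\psi_{gu}$ extends $\sigma_{gu}$, except that we may have $\sigma_{gu}(u)=\psi_{gu}(u')$ for a twin $u'\neq u$. In that case replace $\psi_h$ by $\psi_h\circ(u\ u')$ at all vertices $h$ of the face $(gu,J\setminus\{u\})$. This preserves \eqref{eq:dev}. After these corrections, $\psi$ restricts to $\sigma$ by Lemma~\ref{lem:skeleton}.

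Let $K\leq\E$ be the pointwise stabilizer of $T^\pm$. It preserves each $\Lk(s)^\pm$ with $s\in T$, so the subgroup $K_s$ fixing this set pointwise is normal in $K$. Choose frames $\rho_g$ extending $\sigma_g$. The frames extending $\sigma_g$ are then the $\rho_gk$ with $k\in K$. For each edge $(g,gs)$, choose $a,b\in K$ such that $(\rho_ga,\rho_{gs}b)$ satisfies \eqref{eq:dev}, and put $c(g,s)=ab^{-1}$. Another pair $(\rho_gk,\rho_{gs}k')$ satisfies \eqref{eq:dev} if and only if $a^{-1}k$ and $b^{-1}k'$ agree on $\Lk(s)^\pm$, that is, $k^{-1}c(g,s)k'\in K_s$. So developments restricting to $\sigma$ are the same as admissible functions, and Lemma~\ref{lem:group} gives the extension.

\emph{Suppose $m_{st}=\infty$ for some $s,t\in V$.} By (A2), $\Gamma_V$ is the amalgam of $\Gamma_{V\setminus\{s\}}$ and $\Gamma_{V\setminus\{t\}}$ over $\Gamma_{V\setminus\{s,t\}}$. The vertices of its Bass-Serre tree are standard cosets, and every edge of the Cayley graph lies in one of them. We extend $\varphi$ over these cosets one by one, moving away from the root $\Gamma_{V\setminus\{s\}}$. For the root we use the induction hypothesis.

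Let $R$ be a later coset, and let $R_0$ be its intersection with its parent. The part of $R$ on which $\varphi$ is already defined is $R_0\cup(R\cap Y)$. A member of $Y$ that meets $R$ contains a path from $e$ to $R$, so it meets $R_0$. By (A3), $R_0\cup(R\cap Y)$ is a bouquet, and the induction hypothesis extends $\varphi$ to $R$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Gamma$ be any Artin-Tits group of finite rank.
\begin{enumerate}
\item A left-ordered group is of $\IGam$-type if and only if it is isomorphic to $H_\tau$ for some $\Gamma$-solution $\tau$.
\item For $\Gamma$-solutions $\tau$ and $\tau'$, the left-ordered groups $H_\tau$ and $H_{\tau'}$ are isomorphic if and only if some $\delta\in\D$ maps each word $u_\tau(x,y)$ letter by letter to $u_{\tau'}(\delta(x),\delta(y))$.
\end{enumerate}
In particular, there are finitely many groups of $\IGam$-type up to isomorphism, and their list can be computed from the Coxeter matrix.
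\end{thm}

\begin{proof}
Necessity in (1) follows from Propositions~\ref{pro:formation_to_dev} and~\ref{pro:necessary}. Conversely, Proposition~\ref{pro:extension} with $Y=\{e\}$ shows that a $\Gamma$-solution has a development on $\Sigma$, and Proposition~\ref{pro:dev_to_formation} applies.

By (A1), the atoms $a_x\neq a_y$ of $H_\tau$ then have an upper bound if and only if $m_{xy}<\infty$. In that case $u_\tau(x,y)$ is the only maximal chain from $e$ through $a_x$ to $a_x\vee a_y$. An isomorphism of left-ordered groups permutes the atoms and respects these chains, which gives one direction of (2). The other is clear from the presentations.
\end{proof}

\begin{rem}
For an inflexible matrix, a $\Gamma$-solution is non-degenerate and satisfies \eqref{eq:YB}. Theorem~\ref{thm:equation} then replaces Proposition~\ref{pro:extension}, and Theorem~\ref{thm:kpi1} is not needed.
\end{rem}

\section{Groups of \texorpdfstring{$\IG$}{IG}-type for arbitrary Garside groups}\label{sec:garside}

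We first show that a Garside element can be recovered from the order alone. The construction is modelled on Picantin's description of the quasi-centre \cite{Pi1}.

\begin{thm}\label{thm:finite}
If $G$ is a Garside group, then every group of $\IG$-type is a Garside group. Up to isomorphism of left-ordered groups, there are finitely many.
\end{thm}

\begin{proof}
We may assume $G\neq1$. Let $\mathcal R$ be the smallest set of pairs that contains all covers $(x,y)$, and contains $(w,w\vee y)$ whenever $(x,y)\in\mathcal R$ and $x\leq w$. Right multiplication by $\Delta$ preserves the order, so $x\leq y\leq x\Delta$ for all $(x,y)\in\mathcal R$. Hence
\[
\Phi(x)=\bigvee\{y:(x,y)\in\mathcal R\}\leq x\Delta
\]
exists. The map $\Phi$ is monotone and commutes with all order-automorphisms.

Let $H$ be of $\IG$-type, and transport $\Phi$ to $H$. Then $\Phi(h)=h\Delta'$ with $\Delta'=\Phi(e)$, and every atom divides $\Delta'$. If $\Delta'=ab$ with $a,b\in H^+$, monotonicity gives $ab\leq a\Delta'$, so $b\leq\Delta'$. Thus right divisors of $\Delta'$ are left divisors. The two sets are in bijection through $a\mapsto a^{-1}\Delta'$ and are finite, so they coincide. Therefore $\Delta'$ is a Garside element of $H$. It has at most as many divisors as $\Delta$, which leaves finitely many possible multiplication tables.
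\end{proof}

To show that this list cannot be computed, we need a way to produce Garside groups from lattices. It is a variant of amalgamation along the Garside element \cite{DP,Pi2}. For $x,y$ in an ordered set, let $n(x,y)$ be the number of $w$ with $x\prec w\prec y$.

Let $K$ be a group, and let $z\in K$ be central of infinite order. Let $K$ act freely by order-automorphisms on a lattice $L$, with finitely many orbits, represented by $x_0,\dots,x_r$. Assume the following.
\begin{itemize}
\item[(a)] Every element of $L$ has finitely many upper covers.
\item[(b)] There are a homomorphism $\ell:K\to\Z$ and a strictly increasing map $\ell:L\to\Z$ with $\ell(kx)=\ell(k)+\ell(x)$ and $\ell(x_0)=0$.
\item[(c)] If $x\prec y$ or $x\prec w\prec y$, then $y<zx$.
\end{itemize}
Let $F$ be free on $c_1,\dots,c_r$, put $c_0=e$, and let
\[
G(L)=K*_{\gen z}(F\times\gen z).
\]
We embed $L$ in $G(L)$ by $kx_i\mapsto kc_i$. The translates $gL$ are called \emph{blocks} and the cosets $g\gen z$ are called \emph{lines}. Each line lies in $r+1$ blocks. The incidence graph of blocks and lines is a tree. Indeed, it is the Bass-Serre tree of the graph of groups in which two vertices with groups $K$ and $\gen z$ are joined by $r+1$ edges with group $\gen z$. We give $G(L)$ the left-invariant order generated by the orders of the blocks.

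\begin{lem}\label{lem:glue}
In this situation the following hold.
\begin{enumerate}
\item $G(L)$ is a Garside group with Garside element $z$. Its covers are the covers of the blocks.
\item For $N\geq2$, we have $n(x,y)=N$ in $G(L)$ if and only if $n(x,y)=N$ in some block.
\item Let $L'$ be another such lattice, with representatives $x'_0,\dots,x'_r$. If some order-isomorphism $L\to L'$ commutes with $z$ and maps each $x_i$ to $x_i'$, then $G(L)$ and $G(L')$ are order-isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (b) and (c), each line is a chain that is cofinal and coinitial in every block containing it. Suppose two lattices $L_1,L_2$ are glued along such a chain. The generated order restricts to the given ones, and elements on different sides are comparable only through the chain. Joins within $L_1$ or $L_2$ remain joins. For $x\in L_1$ and $y\in L_2$, let $\hat x,\hat y$ be the least elements of the chain above them, say with $\hat x\leq\hat y$. An upper bound of $x$ and $y$ in $L_2$ lies above $\hat x$, and one in $L_1$ lies above $\hat y$. So the join of $\hat x$ and $y$ in $L_2$ is the join of $x$ and $y$. Meets are dual. Adding the blocks one at a time along the tree, we see that $G(L)$ is a lattice and that the blocks are sublattices.

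Every cover of $G(L)$ is a cover in a block. Conversely, let $x\prec y$ in a block, and suppose $x<w<y$ with $w$ outside this block. Then $x\leq\zeta<w<\zeta'\leq y$ for two elements $\zeta,\zeta'$ of one line. This gives $zx\leq y$, contrary to (c).

It follows that $G(L)$ has finitely many atoms, all dividing the central element $z$. The map $\ell$ extends to a strictly increasing homomorphism $G(L)\to\Z$. So chains in intervals have bounded length, the atoms generate the positive cone, and $z$ has finitely many divisors.

(2) Let $x\prec w\prec y$. By (c), each of the two covers joins different lines. If they lie in the same block, then by (c) this is the only block containing $x$ and $y$. Otherwise, the geodesic of the tree between the lines of $x$ and $y$ passes through the line of $w$. Then $x$ and $y$ share no block, and $w$ is the least element above $x$ on this line, so $n(x,y)=1$.

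(3) Call a block with a marked element a \emph{pointed block}, and consider these up to order-isomorphisms that commute with $z$. The pointed blocks at any element of $G(L)$ or $G(L')$ represent the classes of $(L,x_0),\dots,(L,x_r)$, with multiplicity. Start with the given map $L\to L'$. Suppose a block has been mapped, with $g\mapsto g'$. The other blocks through $g$ can then be matched with the other blocks through $g'$ by pointed isomorphisms, and these agree on the line of $g$. Doing this once for each line, outwards along the tree, gives the isomorphism.
\end{proof}

We also use the following way to enlarge a lattice. Adjoin new elements $p$, each \emph{inserted between} two old elements $p^-<p^+$. Put $x^\pm=x$ for old $x$, and for distinct $x,y$ declare $x<y$ if $x^+\leq y^-$. The result is again a lattice: incomparable $x,y$ have join $x^+\vee y^+$ and meet $x^-\wedge y^-$. The only covers involving $p$ are $p^-\prec p\prec p^+$.

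\begin{thm}\label{thm:undecidable}
No algorithm decides, given two Garside groups $G$ and $H$, whether $H$ is of $\IG$-type. This remains true if $G$ and $H$ are known to be isomorphic as abstract groups.
\end{thm}

\begin{proof}
Let $P$ be the direct product of two free groups of rank $2$. By Mihailova's theorem \cite{Mi}, $P$ has a finitely generated subgroup $M$ with undecidable membership problem. Every right-angled Artin-Tits group embeds in a braid group \cite{KK}, so we may fix a braid group $K$ containing $Q=P*\gen t$. We give $K$ its standard order, with $\kappa$ atoms, and let $z_0$ be the full twist, which is central. As $Q$ has trivial centre, $Q\cap\gen{z_0}=1$.

Let $w\in P\setminus\{e\}$. Let $g_1,\dots,g_k$ be the list consisting of fixed distinct generators of $M$, followed by $t$ and $g_k=wtw^{-1}$. Choose $j$ such that all $h_i=z_0^jg_i$ satisfy $h_i>z_0$, and put $N_i=\kappa+2+i$.

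\emph{The groups.} For $b\in(\Z/2\Z)^k$, we build a lattice $L_b$ from $K$ in two steps. First, for each $g\in K$, insert two elements $p(g,0)$ and $p(g,1)$ between $g$ and $gz_0$. Then, for all $g\in K$, $\varepsilon\in\Z/2\Z$ and $1\leq i\leq k$, insert $N_i$ elements
\[
q(g,\varepsilon,i,\nu)\quad(1\leq\nu\leq N_i)\qquad\text{between}\qquad p(g,\varepsilon)\ \text{ and }\ p(gh_i,\varepsilon+b_i).
\]
The group $K$ acts freely on $L_b$. As orbit representatives we take $x_0=e$, the $p(e,\varepsilon)$ and the $q(e,\varepsilon,i,\nu)$. Condition (a) is clear. For (b), let $\ell$ be twice the exponent sum on $K$, and put $\ell(x)=\ell(x^-)+1$ for each inserted element $x$. Condition (c) holds if $z$ is a large enough power of $z_0$.

From now on let $b=(0,\dots,0,1)$. Choose $z$ suitable for both $L_0$ and $L_b$, and put $G=G(L_0)$ and $H=G(L_b)$. These Garside groups have the same underlying group. The word problem of the amalgam is solvable, the atoms are explicit, and $\ell(z)$ bounds the lengths of the factorizations of $z$. So both multiplication tables can be computed from $w$. We show that $H$ is of $\IG$-type if and only if $w\notin M$.

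\emph{Suppose $w\notin M$.} The normal closure $N$ of $t$ in $Q$ is free on the elements $t_g=gtg^{-1}$ with $g\in P$. Define a homomorphism
\[
\beta:(N\rtimes M)\times\gen{z_0}\to\Z/2\Z
\]
that kills $M$ and $z_0$, and has $\beta(t_g)=1$ exactly for $g\in Mw$. Then $\beta(h_i)=b_i$ for all $i$. Extending $\beta$ along left cosets, we obtain $\xi:K\to\Z/2\Z$ with
\[
\xi(e)=0,\qquad \xi(gz_0)=\xi(g),\qquad \xi(gh_i)=\xi(g)+b_i .
\]
Consider the map that fixes $K$ and replaces $\varepsilon$ by $\varepsilon+\xi(g)$ in $p(g,\varepsilon)$ and in $q(g,\varepsilon,i,\nu)$. It is an isomorphism $L_0\to L_b$ of the kind required in Lemma~\ref{lem:glue}(3). So $H$ is of $\IG$-type.

\emph{Suppose $w\in M$.} In any ordered set, call $(x,y)$ an \emph{$i$-arrow} if $n(x,y)=N_i$. The $i$-arrows of $L_b$ are exactly the pairs $(p(g,\varepsilon),p(gh_i,\varepsilon+b_i))$, and similarly for $L_0$. Indeed, $n(x,y)\leq\kappa+2$ if $x$ or $y$ lies in $K$, and $n(x,y)\leq1$ for all remaining pairs. By Lemma~\ref{lem:glue}(2), the $i$-arrows of $G$ and $H$ are the translates of those of $L_0$ and $L_b$.

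Write $w$ as a word $\omega$ in $g_1,\dots,g_{k-2}$, and let $\omega(h)$ be the same word in $h_1,\dots,h_{k-2}$. As $z_0$ is central,
\[
\omega(h)\,h_{k-1}\,\omega(h)^{-1}\,h_k^{-1}=e .
\]
Following this relation from $p(e,0)$, we get a closed walk in $G$ along arrows, traversed forwards or backwards, that uses exactly one $k$-arrow.

There is no such walk in $H$. To see this, let $H\to\Z/2\Z$ be the homomorphism that sends the free generator belonging to $p(e,1)$ to $1$, and kills $K$ and the other free generators. Its value changes by $b_i$ along each $i$-arrow. So every closed walk in $H$ uses an even number of $k$-arrows. Arrows are defined by the order alone, so $G$ and $H$ are not order-isomorphic.
\end{proof}

\begin{rem}
Isomorphism of two Garside groups as left-ordered groups is decidable: try all bijections between the atoms and check the relations. By Theorem~\ref{thm:undecidable}, the finite list in Theorem~\ref{thm:finite} therefore cannot be computed from $G$. So Theorem~\ref{thm:main} has no counterpart for the class of all Garside groups.
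\end{rem}

\end{document}
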